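\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\calk}{\mathcal K}
\newcommand{\calu}{\mathcal U}
\newcommand{\calt}{\mathcal T}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}

\title{Towers and a stable simple group with conjugate centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a simple torsion-free group whose maximal abelian subgroups are malnormal and pairwise conjugate, and whose first-order theory is stable. A bad group with abelian Borel subgroups would have maximal abelian subgroups of this kind. Stability alone therefore cannot exclude this potential counterexample to the Cherlin--Zilber conjecture.

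The group is a union of towers, and we describe its types and elementary embeddings in terms of towers. We use neither the solution of Tarski's problem nor the stability of free groups. The finiteness arguments in those works are replaced by arguments about derivations into a division ring and finite groups of automorphisms.
\end{abstract}

\section{Introduction}

The Cherlin--Zilber conjecture predicts that infinite simple groups of finite Morley rank are algebraic. Its oldest obstacle is the possible existence of \emph{bad groups} \cite{Che,BN}. In a simple bad group the Borel subgroups are malnormal, they are conjugate, and they cover the group. Jaligot \cite{Jal} calls a group covered by the conjugates of a proper definable malnormal subgroup a \emph{full Frobenius group}. Bad groups of rank 3 were excluded by Fr\'econ \cite{Fre}, but the general question is open.

Sela proved that free groups are stable \cite{Se8}. Free groups are CSA, meaning that their maximal abelian subgroups are malnormal, so it is natural to try to make these subgroups conjugate while keeping stability. Existentially closed CSA groups without involutions have conjugate maximal abelian subgroups \cite{JOH}, but Jaligot, Muranov and Neman showed that they have the independence property \cite{JMN}. Jaligot and Neman \cite{JN} then proposed constructions that are as free as possible, and asked about their stability. We prove that a construction of this kind succeeds.

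\begin{thm}\label{main}
There is a countable non-abelian torsion-free CSA group $M$ such that:
\begin{enumerate}
\item all maximal abelian subgroups of $M$ are conjugate;
\item the product of any two non-trivial conjugacy classes contains $M\setminus\{1\}$;
\item the first-order theory of $M$ is stable.
\end{enumerate}
In particular, every group elementarily equivalent to $M$ is a stable simple full Frobenius group.
\end{thm}

The group $M$ is not superstable (Remark \ref{notss}), so it does not refute the Cherlin--Zilber conjecture. It is not divisible, so it is not one of the groups of \cite{JN}. We do not classify its definable subgroups.

Our guide is the description of elementary embeddings of hyperbolic groups by towers, due to Sela and Perin, in the form given by Guirardel, Levitt and Sklinos \cite{GLS}. That description rests on the solution of Tarski's problem \cite{Se,KM}, which does not apply to $M$. We prove the analogous description for $M$ directly (Theorem \ref{qe}).

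Several ideas come from earlier work. Towers and the shortening argument are due to Sela and Rips--Sela \cite{Se,RS}. Taking a free product with a free group to connect the base of a tower is from \cite{GLS}. Our use of derivations follows Peterson--Thom \cite{PT} and Jaikin-Zapirain's work on $L^2$-independent subgroups \cite{Jai}. Proposition \ref{free} is close in spirit to the dependent subgroup theorem of Louder--Wilton \cite{LW}. Lemma \ref{key} is modelled on the theorem of Dyer and Scott \cite{DS} that the fixed subgroup of a periodic automorphism of a free group is a free factor.

\section{Overview of the paper}

\paragraph{Towers.}
We build groups with four operations, called floors. One may add a free generator, glue a pair of pants along three arbitrary non-trivial elements, or enlarge a maximal abelian subgroup by a factor $\Z$. One may also \emph{merge} two non-conjugate maximal abelian subgroups $C_1,C_2$ of a group $L$, by forming
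\[
\grp{L,t\mid [C_1,tC_2t\m]=1}.
\]
Merging makes $C_1$ and $tC_2t\m$ complementary in one abelian group; it does not identify them. Unlike in \cite{GLS}, floors need not retract onto their base.

A subgroup $N<G$ is \emph{closed} if each finite subset of $G$ lies in a subgroup that is a tower over $N$. The group $M$ is obtained by adding all possible floors.

\paragraph{Tight subgroups.}
The subgroups we consider need not be towers. We show that, after adding finitely many centralizing elements, they become \emph{tight}: all further centralizing elements are adjoined freely (Section \ref{sec_tight}). The shortening argument then shows that tight subgroups are towers, and that ultraproducts of closed inclusions are closed (Section \ref{sec_closed}).

\paragraph{Ultrapowers.}
The main step is to show that a group $G$ is closed in its ultrapower $G^U$ (Theorem \ref{ultra}). This plays the role of Sela's uniform bound on rigid solutions. Using formal series, we prove that $p$ independent copies of $G^U$ generate an explicit amalgam, on which the alternating group acts. Canonical splittings are invariant under this action, and this produces floors relative to $G$.

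\paragraph{Stability.}
It follows that the type of a closed subgroup depends only on its isomorphism type. A second use of the symmetry argument shows that $\grp{G,N^U}$ is closed in $G^U$ when $N\prec G$ (Theorem \ref{heirs}). These two facts imply that types over models are definable.

\section{Preliminaries}

\subsection{Conventions}

Apart from finite extensions in Section \ref{sec_ultra}, all groups are torsion-free and CSA. A \emph{Borel subgroup} is a non-trivial maximal abelian subgroup. We often use additive notation inside it. A subgroup is \emph{root-closed} if it contains all roots of its elements.

A \emph{base} $N$ is always either trivial or non-abelian. We say that $H$ is finitely generated over $N$ if it is generated by $N$ and a finite set. We then write $b_1(H/N)$ for the dimension of the space of homomorphisms $H\to\Q$ vanishing on $N$. Ultraproducts are denoted $\prod G_i$, and ultrapowers $G^U$. See \cite{TZ} for model theory.

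\subsection{Splittings and twists}\label{jsj}

An \emph{abelian splitting} is a bipartite graph of groups with non-trivial edge groups, in which the vertices of one colour carry Borel subgroups. Any splitting over non-trivial abelian groups yields one by passing to the tree of cylinders \cite{GL}. A vertex is of \emph{surface type} if it carries the group of a compact hyperbolic surface and its edges carry the boundary subgroups.

Let $N<H<G$. A \emph{twist} of $H$ in $G$ relative to $N$ is a homomorphism $H\to G$ that agrees with a conjugation on each vertex group of an abelian splitting, and is the identity on the vertex group containing $N$. It is specified by one \emph{twisting element} of $G$ per edge, centralizing the edge group.

We use two known facts about a finitely generated non-abelian group $H$. Both are understood relative to $N$.

\begin{enumerate}
\item[(S1)] \cite[Theorem 9.5]{GL} If $H$ is freely indecomposable, it has a \emph{canonical splitting}. This is an abelian splitting, invariant under automorphisms preserving the conjugacy class of $N$, and compatible with all splittings over abelian groups. Its non-abelian vertices are of surface type (possibly closed) or rigid, i.e.\ elliptic in all such splittings. Two splittings can cross only along curves on these surfaces.
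\item[(S2)] \cite[Theorem 18]{Wil} If $H$ is freely decomposable and has a minimal splitting over infinite cyclic groups, then some vertex group splits freely relative to its incident edge groups.
\end{enumerate}

The relative form of (S2) follows by attaching a one-ended group along $N$. Non-cyclic abelian edge groups may be allowed in (S2), since they are elliptic in every free splitting. If all non-abelian vertices in (S1) are rigid, then any composition of twists is a twist of the canonical splitting.

\subsection{Division rings}

A group is \emph{locally indicable} if its non-trivial finitely generated subgroups map onto $\Z$. This is a universal property, so it passes to ultraproducts. Such a group $G$ has a Conradian left order. We use the following results.

\begin{enumerate}
\item[(D1)] \cite[Theorem 1.1 and Corollary 1.4]{JL} The ring $\Q G$ has a Hughes-free division ring of fractions $D_G$, whose rank function is the von Neumann rank. If $H<G$, the division ring generated by $H$ is $D_H$.
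\item[(D2)] \cite[Theorem 1.5]{JL} Ranks of matrices are continuous on the space of locally indicable marked groups. As a division ring of fractions is determined by its rank function, $D_{\prod G_i}$ embeds naturally in $\prod D_{G_i}$.
\item[(D3)] \cite[Theorem 8.1]{Gra} Given a Conradian left order, left translation extends to an action of $D_G$ on the space $\Q((G))$ of formal series with well-ordered support.
\end{enumerate}

Thus $\lambda\mapsto\lambda\cdot1$ embeds $D_G$ in $\Q((G))$, equivariantly for left multiplication by $G$. If $\lambda\in D_H$, the series $\lambda\cdot 1$ is supported in $H$ and depends only on the ordered group $H$. In particular, the sum of the spaces $gD_H$ over distinct cosets $gH$ is direct.

\section{Towers}

\subsection{Floors}

\begin{dfn}[Simple floor, tower]
A \emph{simple floor} $f$ over $L$ is one of the following extensions, denoted $L\cup f$:
\begin{itemize}
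\item a \emph{free floor} $L*\grp t$;
\item a \emph{pants floor} $\grp{L,g,t\mid t(agbg\m)t\m=c}$, with $a,b,c\in L\setminus\{1\}$;
\item a \emph{scalar floor} $\grp{L,z\mid[z,C]=1}$, with $C$ a Borel subgroup;
\item a \emph{merging floor} $\grp{L,t\mid[C_1,tC_2t\m]=1}$, with $C_1,C_2$ non-conjugate Borel subgroups.
\end{itemize}
A \emph{simple tower} over $N$ is obtained from $N$ by finitely many simple floors. A group $H>N$ is a \emph{tower} over $N$ if $H*\F_r$ is a simple tower over $N$ for some $r\ge0$.
\end{dfn}

Each $L\cup f$ is a graph of groups with one vertex $L$ and one central vertex. The central group is trivial, a pants group, $C\oplus\Z$, or $C_1\oplus C_2$. The tree is 2-acylindrical, and it follows that $L\cup f$ is torsion-free and CSA.

Floors also preserve local indicability. For pants floors this is Howie's theorem on one-relator products \cite{How}. Scalar and merging floors map to $L\times\Z$ and $L\wr\Z$ respectively, with a kernel acting freely on the tree.

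More generally, a \emph{floor} of $H$ is a non-trivial splitting with a central vertex and edges as above, where the edges may end at different vertices, called \emph{bottoms}. It is relative to $N$ if $N$ lies in a bottom. Joining the bottoms by new free generators, as in \cite{GLS}, makes some $H*\F_r$ a simple floor over their free product. Thus $H$ is a tower over $N$ if one bottom is a tower over $N$ and the others are towers over $1$.

\begin{dfn}[Closed subgroup]
A base $N<G$ is \emph{closed} if each finite subset of $G$ lies in a subgroup that is a tower over $N$. We denote by $\calk$ the class of groups in which $1$ is closed, and by $\calu$ the class of subgroups of ultraproducts of groups in $\calk$.
\end{dfn}

Groups in $\calu$ are locally indicable and CSA.

\subsection{Changing the base}\label{basechange}

Let $L<L'$. A simple floor $f$ over $L$ defines one over $L'$, by using the Borel subgroups of $L'$. The only exception is a merging floor whose two Borel subgroups become conjugate. Normal forms show that the natural maps
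\begin{equation}\label{emb}
L\cup f\to L'\cup f\qquad\text{and}\qquad\Big(\prod L_i\Big)\cup f\to\prod(L_i\cup f_i)
\end{equation}
are injective, where in the second map $f$ is the limit of the $f_i$. For pants floors the second assertion also uses Baumslag's lemma on large powers in the pants group.

A tower over $L'$ involves only finitely many elements of $L'$, so it is a directed union of towers over subgroups of $L'$. It follows that \emph{being closed is transitive}.

\begin{lem}\label{diamond}
Let $N$ be closed in $N'$, and let $f$ be a simple floor over $N$. There is a simple floor $f'$ over $N'$ such that $N\cup f$ embeds over $N$ as a closed subgroup of $N'\cup f'$. One may take $f'=f$ whenever this is defined. If $N'$ is a simple tower over $N$, then $N'\cup f'$ is a simple tower over $N\cup f$.
\end{lem}

\begin{proof}
Two simple floors over the same group can be performed in either order with the same result, unless they merge the same two conjugacy classes. In that case call their letters $t,t'$. Add a scalar floor $z$ to the first merged Borel subgroup and put $t'=zt$. The result is a scalar floor over each of the two groups. Induction on the number of floors proves the lemma for towers, and we pass to directed unions.

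In the exceptional case, $f'$ is a scalar floor and $t$ is sent to $zn$, where $n\in N'$ conjugates the two Borel subgroups. The choice of $n$ only changes $z$ by an element of $N'$ commuting with it.
\end{proof}

Call a non-abelian group \emph{full} if its Borel subgroups are conjugate. Suppose that $N$ is full and closed in $G$, and that $N<N'$. Let $A_N$ be a Borel subgroup of $N$, and $A_G,A_{N'}$ the Borel subgroups containing it. Put
\[
G\otimes_NN'=(G*_NN')/\grp{\!\grp{[A_G,A_{N'}]}\!}.
\]
This is obtained by changing the base of all towers in $G$; the exceptional case does not occur, since $N$ is full. Hence $N'$ is closed in $G\otimes_NN'$. If $N'$ is full and closed in $N''$, then $G\otimes_NN'$ is closed in $G\otimes_NN''$ by Lemma \ref{diamond}. By \eqref{emb},
\begin{equation}\label{tensor}
\grp{G,N'}=G\otimes_NN'\ \text{ inside }G^U,\qquad\text{whenever }N<N'<N^U.
\end{equation}

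\subsection{Floors of subgroups}\label{gfloors}

A subgroup of $C_1\oplus C_2$ need not be the sum of its intersections with $C_1$ and $C_2$. We therefore need a variant of merging floors.

Subgroups $C_1,\dots,C_r$ of a Borel subgroup of $G$ are \emph{separated in $G$} if their sum is direct and, whenever a sum $\sum c_i$ with $c_i\in C_i$ has an $m$-th root in $G$, so does each $c_i$.

\begin{dfn}[$G$-floor]
A \emph{$G$-floor} of $H<G$ is a free, pants or scalar floor, or a splitting of the following kind. The central vertex carries a Borel subgroup $Z$ of $H$ and has two edges. Their groups are non-trivial, root-closed in $Z$, separated in $G$, and generate a subgroup of finite index in $Z$.
\end{dfn}

Suppose that $H\in\calu$ is finitely generated over $N$ and has a $G$-floor relative to $N$. Since the edge groups are cyclic or independent, the bottom $V$ containing $N$ is finitely generated over $N$, and the other bottoms are finitely generated. Moreover
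\begin{equation}\label{drop}
b_1(V/N)<b_1(H/N).
\end{equation}
Indeed, homomorphisms from the bottoms to $\Q$ extend to $H$, subject to one linear condition for a pants floor. Each extra bottom, each loop of the graph, and each scalar generator adds at least one dimension. There are two such contributions for a pants floor, and one otherwise.

\begin{lem}\label{kurosh}
Let $K<G$ act on a bipartite tree. Assume that each central vertex has trivial stabilizer, or is of surface type, or carries a Borel subgroup of $K$ in which the incident edge groups are root-closed. Let $H<K$ be finitely generated over $N$, with $N$ fixing a non-central vertex. Assume that $H$ has no $G$-floor relative to $N$, and let $w$ be a central vertex of the minimal subtree $Y$ of $H$.

Then $K_w$ is a Borel subgroup $Z$. Suppose that $e$ is an edge of $Y$ at $w$ such that $H_e$ is separated in $G$ from the span of the groups $H_{e'}$, for $e'\notin Ze$ an edge of $Y$ at $w$. Then there are no such edges $e'$, and $H_w=H_e$. A twist in $K$ then folds all edges of $Y$ at $w$ onto $e$, and so removes $w$.

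In particular, if the tree is that of a $G$-floor of $K$, some twist of $H$ lies in a bottom.
\end{lem}

\begin{proof}
An edge of $Y$ with trivial stabilizer in $H$ gives a free floor. At a surface vertex, $H_w$ has finite index and gives a pants floor, or it has infinite index and splits freely relative to its incident edge groups. So $K_w$ is a Borel subgroup.

The quotient of $H_w$ by the span of its incident edge groups is finitely generated. It is finite, since otherwise $H$ has a scalar floor. If some $e'$ exists, we blow up $w$ into a central vertex with two edges, one for the edges in $Ze$ and one for the others. This is a $G$-floor. So there is no $e'$, and $H_w=H_e$ because $H_e$ is root-closed. The edges at $w$ differ by elements of $Z$, which we use as twisting elements.
\end{proof}

Now let $H<G$ be non-abelian, with no free or pants floor relative to $N$, and consider its canonical splitting. At each Borel vertex $Z$ there is a finest partition of the edges whose spans are separated in $G$, because a common refinement of two such partitions is again one. We call the root closures in $Z$ of these spans the \emph{blocks}. Cutting each Borel vertex into its blocks decomposes $H$ into \emph{pieces}, which are vertex groups of a splitting over abelian groups.

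An edge is \emph{exposed} if it is alone in its part, its group is cyclic and equal to its block, and $Z$ is not cyclic.

\begin{lem}\label{exposed}
If there is no exposed edge, then no piece has a $G$-floor (relative to $N$, for the piece containing $N$).
\end{lem}

\begin{proof}
A piece $V$ inherits a splitting with the same rigid vertices as $H$. By assumption no cyclic block is a removable terminal vertex. By (S2), a free splitting of $V$ would give a free splitting of a rigid vertex relative to its edges, hence one of $H$.

Suppose that the canonical splitting of $V$ has a surface. Cutting this surface along the cyclic blocks it carries leaves a surface containing a pair of pants, which gives a pants floor of $H$. So there is no surface, and by (S1) all blocks are elliptic in every abelian splitting of $V$. The rigid vertices of $H$ therefore remain rigid in $V$. A $G$-floor of $V$ would then split a block further, which is impossible.
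\end{proof}

\section{Derivations and tight subgroups}\label{sec_tight}

In this section the ambient group $G$ is in $\calu$, and $D=D_G$.

\subsection{Differentials}

For $H<G$, let $\Omega(H)$ be the left $D$-vector space generated by symbols $dh$, for $h\in H$, with the relations $d(gh)=dg+g\,dh$. Its linear forms are the derivations $H\to D$. It is obtained by extension of scalars from the analogous $D_H$-space, and $\Omega$ commutes with directed unions.

The group $H$ acts affinely on $\Omega(H)$ by $h\cdot\xi=h\xi+dh$. Each $u\neq1$ has a unique fixed point
\[
\xi_u=(1-u)\m du,
\]
which is also fixed by the centralizer of $u$. We say that $H$ is \emph{independent} in $K$ if $\Omega(H)\to\Omega(K)$ is injective.

\begin{lem}\label{omega}
\begin{enumerate}
\item If $z$ centralizes some $u\in H\setminus\{1\}$, then $\Omega(H)\to\Omega(\grp{H,z})$ is onto.
\item A vertex group of a splitting of $K$ over abelian groups is independent in $K$.
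\item Let $L<H<K$ and $L<L'<K$. Suppose that $K$ embeds over $H$ in an ultrapower $H^U$, with $L'$ mapping into $L^U$. Then the map from $\Omega(H)$ modulo the span of $dL$ to $\Omega(K)$ modulo the span of $dL'$ is injective. In particular, elementary subgroups are independent.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $(u-1)dz=(z-1)du$. For the second, choose derivations on the vertex groups. On each edge group they are inner, so they can be matched by choosing the value on the corresponding edge of the fundamental groupoid. For the third, the ultrapower of a derivation $H\to D_H$ vanishing on $L$ is a derivation vanishing on $L^U$. It takes values in a $D_{H^U}$-vector space by (D2).
\end{proof}

\begin{lem}\label{fixed}
If $u,v\in G$ do not commute, then $\xi_u\ne\xi_v$ in $\Omega(G)$.
\end{lem}

\begin{proof}
The conclusion says that some derivation satisfies $c(u)=0$ and $c(v)=1$. This passes to subgroups and, by (D2), to ultraproducts. So we may assume that $G$ is a simple tower, and we argue by induction on the number of floors, treating free groups first.

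Suppose that $K=\grp{u,v}$ has a fixed point in $\Omega(G)$. If $K$ is elliptic in the tree of the top floor, we conclude by Lemma \ref{omega}(2). Otherwise let $g\in K$ be hyperbolic.

We choose a derivation $c:G\to D\subset\Q((G))$, and points $\zeta_e\in\Q((G))$ indexed by the edges of the tree and equivariant for the affine action defined by $c$. We require that $\zeta_e=\zeta_{e'}$ for adjacent edges, except at one orbit of vertices $hG_0$, where the \emph{jump} $\zeta_e-\zeta_{e'}$ is supported in the coset $hG_0$. We also require a non-zero jump along the axis of $g$.

For a free floor take $c(L)=0$ and $c(t)=1$, with jumps at the central vertices. In the other cases let $\zeta_e$ be the fixed point of the edge group. Let $G_0$ be the pants group for a pants floor, and $L$ otherwise. By induction we may choose $c:G_0\to D_{G_0}$ to distinguish two consecutive edges of the axis. We extend it by an inner derivation on the other vertex group.

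Let $\zeta$ be the point fixed by $K$, let $e$ be an edge of the axis, and put $\eta=\zeta-\zeta_e$. For $h\in K$, the series $\eta-h\eta$ is the sum of the jumps between $e$ and $he$. Let $\Sigma$ be the set of vertices $hG_0$ meeting the support of $\eta$.

Off the axis, $\eta$ is $g$-invariant. It vanishes there, because a $\grp g$-orbit in $G$ is not well-ordered. On the axis, the non-zero jump forces $\Sigma$ to be infinite. Since $h\Sigma$ and $\Sigma$ differ by a finite set for each $h\in K$, the group $K$ preserves the axis by acylindricity. So $K$ is abelian.
\end{proof}

\subsection{Tight subgroups}

A \emph{scalar extension} of $H$ is obtained by successively adjoining elements of $G$ that centralize a non-trivial element of the current group. Roots are allowed. The union $\bar H$ of all scalar extensions is the smallest subgroup containing $H$ and the centralizers of its own non-trivial elements.

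\begin{dfn}[Tight subgroup]
A subgroup $H<G$ is \emph{tight} if it is independent in $\bar H$.
\end{dfn}

Independent subgroups of $G$ are tight. By Lemma \ref{omega}, scalar extensions of tight groups are tight, and so are the vertex groups of their splittings over abelian groups.

If $N$ is independent in $G$ and $H$ is finitely generated over $N$, then \emph{some finite scalar extension of $H$ is tight}. Indeed, the kernel of $\Omega(H)\to\Omega(\bar H)$ meets $\Omega(N)$ trivially, so it has finite dimension and dies in a finite scalar extension $H'$. As $\Omega(H)\to\Omega(H')$ is onto, $H'$ is tight.

\begin{prop}\label{free}
Let $H$ be tight, $C$ a Borel subgroup of $H$, and $Z>C$ an abelian subgroup of $G$. Then $\grp{H,Z}=H*_CZ$. Every twist of $H$ in $G$ is injective and has tight image.
\end{prop}

\begin{proof}
Suppose that there is a relation $h_1z_1\cdots h_nz_n=1$ with $h_i\in H\setminus C$ and $z_i\in Z\setminus C$, and take $n$ minimal. Let $p_i$ be the prefix preceding $h_i$. By minimality the cosets $p_iH$ are distinct.

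Identify $\Omega(H)$ with $\Omega(\grp{H,Z})$, and let $\xi$ be the fixed point of $Z$. Applying the relation to $\xi$ gives
\[
\sum p_i\,(h_i\cdot\xi-\xi)=0.
\]
In a basis of differentials of $H$, the vectors $h_i\cdot\xi-\xi$ have coordinates in $D_H$. As the cosets are distinct, all these vectors vanish. By Lemma \ref{fixed} we get $h_i\in C$, a contradiction.

Given a twist, adjoin its twisting elements to the Borel vertex groups. By the first assertion the enlarged graph of groups embeds in $G$. The twist extends to an automorphism of this group, which is a scalar extension of both $H$ and its image. The second assertion follows.
\end{proof}

\begin{lem}\label{tighttight}
If $P$ is tight in $G$ and $H$ is tight in $P$, then $H$ is tight in $G$.
\end{lem}

\begin{proof}
The group $\bar P$ is obtained from $P$ by a transfinite sequence of amalgams $P'=P*_CZ$. Call a subgroup \emph{saturated} if it contains the centralizers of its non-trivial elements. It suffices to embed each saturated $K<P$ independently in a saturated $K'<P'$.

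Let $K'$ be generated by $K$ and the groups $gZg\m$, for $g\in P$ with $gCg\m<K$. Then $K$ is a vertex group of a splitting of $K'$ over abelian groups, and $K'$ contains the centralizers of its non-trivial elliptic elements.

A reduced word $g_0z_1g_1\cdots z_ng_n$ lies in $K'$ if and only if $g_0\cdots g_n\in K$ and each $g_0\cdots g_{i-1}$ conjugates $C$ into $K$. Since $K$ is root-closed, this shows that $K'$ contains the roots of its hyperbolic elements. These have cyclic centralizers, so $K'$ is saturated.
\end{proof}

\section{Recognizing closed subgroups}\label{sec_closed}

\begin{dfn}
Let $N<G$ with $G\in\calu$. We say that $N<G$ has \emph{enough floors} if the following holds. Let $H<G$ be tight and finitely generated, and let $N_0<H\cap N$ be finitely generated, and non-abelian unless $N=1$. Then, relative to $N_0$, either $H$ has a $G$-floor or a twist of $H$ lies in $N$.
\end{dfn}

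\subsection{Using the shortening argument}

To each floor we associate a graph $X$. It is the Bass--Serre tree, except for a pants floor. In that case we replace the star of each pants vertex by a fixed Cayley graph of the pants group with its boundary cosets coned off, the cone points being the bottom vertices. We also allow trees of $G$-floors, and of amalgams $L*_CZ$ with $C$ a Borel subgroup and $Z$ abelian. All these graphs are hyperbolic, and all these actions are acylindrical, with uniform constants.

\begin{lem}\label{short}
Let $K_i$ act on such graphs $X_i$, and let $H<\prod K_i$ be generated over $N$ by a finite set $x$. Assume that each element of $N$ moves some fixed sequence of basepoints a bounded distance, and that $x$ contains two non-commuting elements of $N$ if $N\ne1$. Let $\lambda_i$ be the least total displacement of a vertex of $X_i$ by $x$.

If $\lambda_i\to\infty$, then either $H$ has a free, pants or scalar floor relative to $N$, or a twist relative to $N$ decreases $\lambda_i$ for almost all $i$.
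\end{lem}

\begin{proof}
Rescaling by $\lambda_i$ gives a non-trivial action on an $\mathbb R$-tree. By acylindricity $N$ is elliptic, arc stabilizers are abelian, and stabilizers of tripods and unstable arcs are trivial (see \cite[Section 4]{GH}). By the relative form of Guirardel's theorem \cite[Theorem 5.1]{Gui}, either $H$ splits freely relative to $N$, or the tree is a graph of simplicial, surface and axial actions.

A surface action gives a free or pants floor. An axial action gives a free or scalar floor. So we may assume that the tree is simplicial with non-trivial edge groups. We may also assume that non-cyclic Borel subgroups are elliptic, since otherwise the tree of cylinders gives a scalar floor.

Let $u\ne1$ fix an edge crossed by the path of an element of $x$. Then $u_i$ is loxodromic, its translation length is $o(\lambda_i)$, and its axis follows that edge. Twisting around the edge by a suitable power $u_i^{n_i}$ decreases $\lambda_i$. This is the simplicial case of the shortening argument \cite[Section 6]{RS}.
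\end{proof}

\begin{prop}\label{enough}
Let $G_i\in\calu$ and $G=\prod G_i$.
\begin{enumerate}
\item If $N_i$ is closed in $G_i$, then $\prod N_i<G$ has enough floors.
\item Let $G_i$ be a simple floor over a non-abelian group $L_i$, or an amalgam $L_i*_{C_i}Z_i$ as above. Let $B<G$ consist of the elements moving the vertex $L_i$ of $X_i$ a bounded distance. Then $B<G$ has enough floors.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be tight with no $G$-floor relative to $N_0$. Its twists are those of the canonical splitting. They are given by finitely many elements ranging over centralizers, so we may optimize over them in each coordinate $i$. The resulting twist is injective by Proposition \ref{free}.

For the second assertion, minimize $\lambda_i$. By Lemma \ref{short} it stays bounded. As $N_0<B$ is non-abelian, acylindricity shows that the twisted group lies in $B$.

For the first, choose towers $T_i<G_i$ over $N_i$ with $H<\prod T_i$. There are finitely many partitions of the edges at the Borel vertices of the canonical splitting. Enlarging $T_i$ by finitely many roots, we may assume that each of them is separated in $\prod T_i$ only if it is separated in $G$. Taking free products with free groups changes neither centralizers nor roots, so we may assume that the towers are simple.

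Choose a twist in $T_i$ that lies, up to conjugacy, in the lowest possible stage of the tower. If this stage is $N_i$ for almost all $i$, we are done. Otherwise, also minimize $\lambda_i$ for the top floor of this stage. By Lemma \ref{short}, the twisted group lies up to conjugacy in the group $B$ associated to this floor. Now $B$ is the limit floor over $\prod L_i$, except that for scalar floors the central group is $\prod(C_i\oplus\Z)$. By Lemma \ref{kurosh} a further twist lies in $\prod L_i$, contradicting the choice of the stage.
\end{proof}

\subsection{A criterion}

\begin{lem}\label{indep}
If $N<G$ has enough floors, then $N$ is independent and root-closed in $G$.
\end{lem}

\begin{proof}
Suppose that $\eta\in\Omega(N_0)$ dies in a finitely generated $H>N_0$, which we may take tight. Bottoms are independent, so by \eqref{drop} we may assume that $H$ has no $G$-floor relative to $N_0$. Then a twist of $H$ lies in $N$. The vertex group containing $N_0$ is fixed by the twist and independent in $H$, so $\eta$ dies in $N$.

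Similarly, a root of an element of $N_0$ remains in the bottom at each step and is fixed by the twist, so it lies in $N$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $1<G$ and $N<G$ have enough floors. Then every tight subgroup that is finitely generated over $N$ is a tower over $N$. In particular $N$ is closed.
\end{thm}

\begin{proof}
We treat $N=1$ first, and then general $N$. Let $H=\grp{N,x}\ne N$ be tight.

\emph{Step 1: $H$ has a $G$-floor relative to $N$.} For $N=1$ this is the hypothesis. Otherwise let $N_k$ range over the finitely generated non-abelian subgroups of $N$, with an ultrafilter containing all final segments. Choose $H_k<H$ tight and finitely generated, containing $N_k$ and $x$, with $b_1(H_k/N_k)$ minimal.

Suppose that $H_k$ has no $G$-floor, so that a twist sends it into $N$. Walk through the canonical splitting, starting from the vertex containing $N_k$. Each twisting element conjugates a non-abelian subgroup of $H$ into $H$, so it lies in $H$ by Proposition \ref{free}. They do not all lie in $N$, since $x\not\subset N$. The first one outside $N$ is an element $z\in H\setminus N$ commuting with some $u\in N\setminus\{1\}$. For large $l$ we have $u\in N_l$ and $z\in H_l$. Every twist of $H_l$ then fixes $z$, so $H_l$ has a $G$-floor.

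Thus almost every $H_k$ has a $G$-floor. Consider the automorphisms of $H_k$ that are products of twists in $H_k$ relative to $N_k$. Choose one, $\alpha_k$, that minimizes the displacement of $x$ in the graph of the floor. The $\alpha_k$ define an embedding of $H$ in $\prod H_k$, which is a conjugation on each non-cyclic abelian subgroup. Any twist of this embedding is induced on $x$, for almost all $k$, by a twist of $H_k$.

If $H$ has no $G$-floor, the displacement is therefore bounded by Lemma \ref{short}. By Lemma \ref{kurosh}, an automorphism of $H_k$ then sends $\grp{N_k,x}$ into a bottom. The preimage of this bottom contradicts the choice of $H_k$.

\emph{Step 2: $H$ has a floor relative to $N$.} By Step 1 and \eqref{drop}, $H$ is built from $N$ by finitely many $G$-floors. It is thus obtained by a change of base from a finitely generated group, whose base may be taken as large as we wish. So (S1), (S2) and Lemma \ref{exposed} apply to $H$.

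Assume that $H$ has no floor. An exposed edge whose group is root-closed in $G$ would give a scalar or merging floor. So the group of each exposed edge has a proper root in $G$, which we adjoin to the Borel vertex. By Proposition \ref{free}, the resulting tight group has the same canonical splitting with larger Borel vertices, and now there is no exposed edge.

Its pieces are tight and have no $G$-floor by Lemma \ref{exposed}. By Step 1, the only piece is $N$. As $N$ is root-closed, no root was adjoined, and all blocks are root-closed in $G$. Since $H\ne N$, it has a scalar or merging floor after all.

The theorem follows by induction, using \eqref{drop}. The last assertion uses Lemma \ref{indep}, which ensures that each finite set lies in a tight subgroup finitely generated over $N$.
\end{proof}

\begin{cor}\label{closure}
\begin{enumerate}
\item The class $\calk$ is closed under ultraproducts. If $N_i$ is closed in $G_i\in\calk$, then $\prod N_i$ is closed in $\prod G_i$.
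\item Let $N$ be closed in $G\in\calk$. Then $N<G$ has enough floors, and $N$ is independent and root-closed. If $P>N$ is tight in $G$, then $P\in\calk$ and $N$ is closed in $P$.
\item If the groups $L_i\in\calk$ are non-abelian, then $(\prod L_i)\cup f$ is closed in $\prod(L_i\cup f_i)$.
\item An ultraproduct of tight non-abelian subgroups is tight.
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions follow from Proposition \ref{enough}(1), Lemmas \ref{indep} and \ref{tighttight}, and Theorem \ref{criterion}; for the second, use a principal ultrafilter. For the third, $B$ is closed by Proposition \ref{enough}(2). It equals $(\prod L_i)\cup f$, or is a directed union of iterated scalar floors over it.

For the last, let $P_i<G_i$ be tight. A finite scalar extension of $\prod P_i$ lies in the last term of a finite chain of ultraproducts, each step of which has the form $\prod L_i<\prod(L_i*_{C_i}Z_i)$ by Proposition \ref{free}. At each step $\prod L_i$ is a vertex group of $B$, and $B$ is independent by Proposition \ref{enough}(2) and Lemma \ref{indep}.
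\end{proof}

\section{Groups are closed in their ultrapowers}\label{sec_ultra}

\subsection{Independent copies generate an amalgam}

Let $G\in\calk$ be non-abelian. The $p$-fold iterated ultrapower $G^{(p)}$ of $G$ by $U$ contains $p$ copies $G_1,\dots,G_p$ of $G^U$, one for each coordinate. Any two of them intersect in $G$.

Let $E_i<G_i$ be generated by $G$ and the groups $C^U$, for $C$ a Borel subgroup of $G$. Put $E=\grp{E_1,\dots,E_p}$ and $W=\grp{G_1,\dots,G_p}$. By Proposition \ref{free}, $E$ is obtained from $G$ by freely enlarging each Borel subgroup $C$ to the sum over $C$ of $p$ copies of $C^U$.

\begin{prop}\label{amalgam}
The group $W$ is independent in $G^{(p)}$. It is the fundamental group of the star of groups with centre $E$, edge groups $E_i$ and leaves $G_i$. In particular, every permutation of the $G_i$ extends to an automorphism of $W$.
\end{prop}

\begin{proof}
By Lemma \ref{omega}(3) and induction on $p$, the spaces $\Omega(G_i)$ embed in $\Omega(G^{(p)})$ and are linearly independent modulo $\Omega(G)$. They span $\Omega(W)$, so $W$ is independent. Choose a basis of $\Omega(G)$ consisting of differentials, and extend it to such a basis of each $\Omega(G_i)$.

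It suffices to show that the kernel of the map from the amalgam of the $G_i$ over $G$ onto $W$ is normally generated by words with all syllables in the $E_i$. Consider a cyclically reduced relation $v_1\cdots v_n=1$ with $v_k\in G_{i_k}\setminus G$. Then $n\ge3$. Put $p_k=v_1\cdots v_{k-1}$ and $Y_k=p_kG_{i_k}$. If two cosets $Y_k$ that are not cyclically consecutive intersect, the relation follows from two shorter ones. So we assume that they are disjoint, and we prove that $v=v_1$ lies in $E_{i_1}$. The other syllables are treated by cyclic permutation.

Write $dv_k=\sum_b\lambda_{k,b}\,b$ in the chosen basis, with $\lambda_{k,b}\in D_{G_{i_k}}$. From $\sum p_k\,dv_k=0$ we get
\[
\sum_kp_k\lambda_{k,b}\cdot1=0
\]
for each $b$. These are series for the iterated ultrapower of a Conradian order on $G$, and the $k$-th one is supported in $Y_k$. Among the other cosets, $Y_1$ meets only $Y_n$ and $Y_2$, in $G$ and $vG$ respectively. If $b\notin\Omega(G)$, these two cosets contribute nothing to the coordinate of a basis vector of $\Omega(G_{i_1})$. Hence $dv\in\Omega(G)$, and
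\[
\lambda_{1,b}\cdot1=\alpha_b+v\beta_b\qquad\text{with }\alpha_b,\beta_b\in\Q((G)).
\]

This is a statement about the ordered group $G^U$. It therefore holds, with the same series $\alpha_b,\beta_b$, for the three copies $v,v',v''$ of $v$ in $G^{(3)}$. Put $y=vv'^{-1}$. Then $dy=dv-y\,dv'$, and the $b$-coordinate of $dy$ has series
\[
\alpha_b+v\beta_b-y(\alpha_b+v'\beta_b)=(1-y)\alpha_b.
\]
So the $b$-coordinate of $\xi_y$ has series $\alpha_b$. The same holds for $vv''^{-1}$. By Lemma \ref{fixed}, the elements $vv'^{-1}$ and $vv''^{-1}$ commute.

Represent $v$ by a sequence $(g_i)$ in $G$. By \L o\'s's theorem there are $i,j$ with $g_i\ne g_j$ such that $g_ig_k\m$ commutes with $g_ig_j\m$ for almost all $k$. So $v\in C^Ug_i$ for a Borel subgroup $C$ of $G$, as required.
\end{proof}

\subsection{A key lemma}

Let $S$ be the alternating group of degree $p\ge5$, acting on a group $W\in\calk$. A \emph{lift} is a finite subgroup of $W\rtimes S$ that maps onto $S$. We assume that $W\rtimes S$ acts on a tree $\calt$ in which no lift fixes an edge. Each lift then fixes a unique vertex. Let $E<W$ be the stabilizer of the vertex fixed by $S$.

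Let $B$ be trivial, or an $S$-invariant closed subgroup of $W$ such that
\begin{equation}\label{dagger}
\text{if $u,u'\in B\setminus\{1\}$, $g\in W$, and $gug\m$ commutes with $u'$, then $g\in E$.}
\end{equation}

\begin{lem}\label{key}
Let $H<W$ be tight and finitely generated, with all abelian subgroups of rank less than $p$. Let $N_0<H$ be finitely generated and non-abelian, and contained in the group generated by $B$ and the fixed subgroup of $S$. Then, relative to $N_0$, either $H$ has a $W$-floor or a twist of $H$ lies in $E$.
\end{lem}

\begin{proof}
Choose a finitely generated $S$-invariant base $B_0<B$, trivial only if $B$ is. Choose a finitely generated $S$-invariant tight group $\Gamma$ containing $H$ and $B_0$. We take them so large that $N_0$ lies in the group generated by $B_0$ and the fixed subgroup of $S$ in $\Gamma$.

For $\hat V<\Gamma\rtimes S$ containing a lift, write $V=\hat V\cap W$. Say that $\hat V$ is \emph{elliptic} if it fixes a vertex of $\calt$. All other trees below have finite quotient, and are relative to the conjugates of $B_0$ contained in the group.

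We use three consequences of the simplicity of $S$.
\begin{itemize}
\item An extension of $\Z$ by $S$ is a direct product. So a subgroup that maps onto $S$ with cyclic or trivial kernel is the product of this kernel with a lift.
\item If $V$ is abelian, $\hat V$ is elliptic. Otherwise it would preserve a line of $\calt$, and a lift would fix this line pointwise.
\item A lift that normalizes a hyperbolic surface group and its peripheral structure centralizes it, since finite groups acting faithfully on a circle are cyclic or dihedral. The group they generate is then elliptic.
\end{itemize}

\emph{Step 1: splitting non-elliptic groups.} We build a hierarchy starting from $\Gamma\rtimes S$. Let $\hat V$ be a non-elliptic group in it, with $V$ tight and finitely generated. Then $V$ is neither abelian nor a closed surface group. We choose a $\hat V$-tree $T$ as follows.
\begin{enumerate}
\item[(a)] If $V$ has a free floor, Stallings' theorem gives a tree with one orbit of edges, whose stabilizers meet $V$ trivially.
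\item[(b)] Otherwise, if the canonical splitting of $V$ has a surface vertex (possibly a pair of pants), we keep the edges at one $\hat V$-orbit of such vertices and collapse the others.
\item[(c)] Otherwise we keep one $\hat V$-orbit of exposed edges and collapse the others.
\end{enumerate}
Exposed edges exist in case (c). If not, no piece has a $W$-floor by Lemma \ref{exposed}. By Corollary \ref{closure}(2) there is then a single piece, and up to conjugacy it contains $B_0\ne1$ and has a twist in $B$. By \eqref{dagger}, the twisting elements, the Borel vertex groups and the stable letters all lie in $E$. So $V<E$. Since $S$ fixes the vertex containing $B_0$ at every stage of the hierarchy, $\hat V=V\rtimes S$ is elliptic, a contradiction.

We continue with the vertex stabilizers of $T$ that contain a lift. Their intersections with $W$ are tight and finitely generated. We check that the hierarchy is finite. In cases (a) and (b), $b_1$ decreases at the bottoms by \eqref{drop}, and surface vertices fixed by a lift are elliptic. In case (c) the edge groups are independent in the homology of the vertex groups $V_1,\dots,V_n$, so
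\[
b_1(V)-1=\sum_j\big(b_1(V_j)-1\big).
\]
Each term is positive, since each $V_j$ is non-cyclic and has a floor. So $b_1$ decreases unless $n=1$. If $n=1$, the total corank of the edge groups at the Borel vertices increases. This corank is at most $b_1(V)$, so case (c) with $n=1$ cannot repeat forever.

\emph{Step 2: cuts.} A \emph{cut} of $\hat V$ is a bipartite $\hat V$-tree with an invariant set of \emph{moving edges}, none of which is fixed by a lift. It has one of the following forms.
\begin{enumerate}
\item[(a,b)] The central vertices have trivial stabilizer in $V$ or are of surface type. No lift fixes them, and all edges are moving.
\item[(c)] Each central vertex carries a non-cyclic Borel subgroup $Z$ of $V$. The moving edges there form $Z$-orbits with root-closed cyclic groups $C_1,\dots,C_r$. There is an invariant subgroup $R_0<Z$ with $R_0,C_1,\dots,C_r$ separated in $W$. The other edge groups lie in the root closure $R$ of $R_0+Z^S$ in $Z$. Each lift fixing the vertex fixes exactly one incident edge.
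\end{enumerate}
Here $Z^S$ is the subgroup centralized by the lifts fixing the vertex, and is trivial if there are none. In any cut, each lift fixes exactly one non-central vertex. The \emph{parts} of a cut are those stabilizers of components of the complement of the moving edges that contain a lift.

Consider a tree $T$ from Step 1. If a lift fixes one of its edges, then every edge stabilizer is the product of a lift and a cyclic or trivial group. We then call $T$ \emph{constant}. Otherwise $T$ yields a cut whose parts are the vertex stabilizers of $T$ containing a lift. This is clear in cases (a) and (b).

In case (c), start from the canonical tree. The exposed edges we kept are the moving edges, their Borel endpoints are the central vertices, and $R_0$ is the span of the other edge groups. At each central vertex add a terminal edge for every subgroup $RS'$, with $S'$ a lift fixing the vertex. As $Z/R$ has no non-zero invariant vector, $S'$ fixes exactly one new edge. Slide each old edge fixed by $S'$ to the end of this new edge. Finally, collapse all edges not incident to a central vertex.

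\emph{Step 3: $\Gamma\rtimes S$ has finite height.} Say that $\hat V$ has height $0$ if it is elliptic, and height at most $n+1$ if it has a cut whose parts have height at most $n$. By Steps 1 and 2 it suffices to prove the following claim: \emph{a group acting on a constant tree, with vertex stabilizers of finite height, has finite height.}

We use induction on the multiset of heights of the vertex orbits. Suppose that all heights are $0$. Each edge stabilizer contains a lift, so adjacent vertex stabilizers fix the same vertex of $\calt$, and the group is elliptic.

Otherwise take a cut of a vertex stabilizer that realizes its height. Each incident edge stabilizer centralizes the unique lift it contains modulo that lift, so it fixes the unique non-central vertex fixed by this lift. Refine the tree using these vertices, and collapse the old edges. This is a cut of the whole group: non-cyclic Borel subgroups remain maximal, because the old edge groups are cyclic or trivial. Each of its parts acts on a constant tree in which the chosen vertex is replaced by parts of smaller height. The claim follows.

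\emph{Step 4: conclusion.} Assume that $H$ has no $W$-floor relative to $N_0$. Suppose that a twist of $H$, still denoted $H$, lies in a group $\hat V$ of positive height containing $S$, $B_0$ and the fixed subgroup of $S$ in $\Gamma$. Take a cut realizing the height. The unique non-central vertex $o$ fixed by $S$ is fixed by $B_0$ and by the centralizer of $S$, hence by $N_0$. We show that a twist of $H$ lies in the part containing $o$. By induction we then reach an elliptic group containing $S$, which proves the lemma.

We apply the proof of Lemma \ref{kurosh}. It suffices to consider a cut of type (c) and a moving edge of the minimal subtree $Y$ of $H$, say with group $C_1$. We must show that $C_1$ is separated from $R+\sum_{j\in J}C_j$, where $J\subset\{2,\dots,r\}$ indexes the other orbits of moving edges of $Y$ at this vertex. This is clear if no lift fixes the vertex.

If a lift $S'$ fixes it, then $S'$ does not preserve $C_1$, since otherwise the edge stabilizer would map onto $S$ and contain a lift. So the $S'$-orbit of $C_1$ has at least $p$ elements. By the assumption on ranks, some $gC_1=C_l$ with $g\in S'$ has $l\notin J\cup\{1\}$. Suppose that
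\[
mz=c+r_0+r_1,\qquad z\in W,\quad c\in C_1,\quad r_0\in Z^S,\quad r_1\in R_0+\sum_{j\in J}C_j.
\]
Then $m(z-gz)=c-gc+r_1-gr_1$ lies in $R_0\oplus C_1\oplus\dots\oplus C_r$, and its component in $C_l$ is $-gc$. So $c$ has an $m$-th root in $W$, and $c=0$ if $z=0$. This is the required separation.
\end{proof}

\subsection{Two applications}

\begin{thm}\label{ultra}
Every non-abelian group $G\in\calk$ is closed in each of its elementary extensions.
\end{thm}

\begin{proof}
By Corollary \ref{closure}(2) it suffices to treat an ultrapower $G^U$. We check that $G<G^U$ has enough floors. Let $H<G^U=G_1$ be tight and finitely generated, with no $G^U$-floor relative to $N_0<G$. It is a tower, so its abelian subgroups have rank less than some $p\ge5$.

The group $W$ of Proposition \ref{amalgam} is in $\calk$ by Corollary \ref{closure}, and $H$ is tight in $W$ by Lemma \ref{tighttight}. We apply Lemma \ref{key} with $B=1$ and $\calt$ the tree of the star. No lift fixes an edge, since $S$ fixes no index.

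Identifying all the $G_i$ gives a retraction $W\to G_1$, so a $W$-floor of $H$ is a $G_1$-floor. Hence a twist of $H$ lies in $E$, and composing with the retraction gives a twist in $E_1$. Since each $C^U/C$ is torsion-free, this twist lies in a group obtained from $G$ by scalar floors. By Lemma \ref{kurosh}, a further twist lies in $G$.
\end{proof}

\begin{thm}\label{heirs}
Let $N\prec G$ be full groups in $\calk$. Then $G\otimes_NN^U$ is closed in $G^U$.
\end{thm}

\begin{proof}
Put $P=G^U$ and $C=N^U$. By Theorem \ref{ultra} and Corollary \ref{closure}(1), $N$ is closed in $G$ and $C$ is closed in $P$. By \eqref{tensor}, the group $K=\grp{G,C}$ is $G\otimes_NC$. It is independent in $P$, by Lemma \ref{omega}(3) and the independence of $C$. We check that $K<P$ has enough floors. Let $H<P$ be tight with no $P$-floor relative to $N_0<K$, and choose $p$ as before.

Let $B=G_1\otimes_N\dots\otimes_NG_p\in\calk$ be built from $p$ copies of $G$, with Borel subgroups $A_i>A_N$. Let $W<B^U$ be generated by the groups $P_i=G_i^U$. The group $S$ acts on $B$ and on $W$.

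The group $B'=\grp{G_1,\dots,G_{p-1}}$ embeds over $N$ in an ultrapower of $N$, by \eqref{tensor} and induction. By \eqref{tensor} again, $B$ embeds over $G_p$ in an ultrapower of $G_p$, with $B'$ mapping into the ultrapower of $N$. By \L o\'s's theorem the same holds with $B^U,B'^U,P_p,C$ in place of $B,B',G_p,N$. Using \eqref{tensor}, Lemma \ref{omega}(3) and induction on $p$, we find that
\[
W=P_1\otimes_C\dots\otimes_CP_p
\]
and that $W$ is independent in $B^U$. So $W\in\calk$, and $B$ is closed in $W$ by Theorem \ref{ultra} and Corollary \ref{closure}(2).

By its presentation and Proposition \ref{free}, $W$ is a star of groups with leaves $P_i$ and edge groups $\grp{C,A_i^U}$. Fold it so that the edge groups become $\grp{G_i,C,A_i^U}$, and let $\calt$ be the resulting tree. Its central group is $E=\grp{B,C,A_1^U,\dots,A_p^U}$.

We check \eqref{dagger}. By \L o\'s's theorem, $g$ is the product of an element of $B$ and an element centralizing $u'$. If $u'$ fixes no edge of $\calt$, its centralizer lies in $E$. Otherwise $u'$ is conjugate into some $P_i$. It is then conjugate in $B$ into $G_i$, hence into $A_i$, whose centralizer is $\sum A_j^U<E$.

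By Lemma \ref{key} and the retraction $W\to P$, a twist of $H$ lies in $\grp{K,A_G^U}$. The Borel subgroup $A_G+A_N^U$ of $K$ is root-closed in $A_G^U$. Indeed, suppose that $a+c$ is divisible by $m$, with $a\in A_G$ and $c=(c_i)\in A_N^U$. Then some $a+c_i$ is divisible by $m$ in $A_G$, and $c-c_i$ is divisible by $m$ in $A_N^U$.

By Proposition \ref{free}, the twist of $H$ thus lies in a group obtained from $K$ by scalar floors. Lemma \ref{kurosh} gives a twist in $K$.
\end{proof}

\section{Elementary embeddings and stability}

\subsection{The group $M$}

Using Lemma \ref{diamond} and an enumeration, construct a chain of simple floors $\F_2=M_0<M_1<\cdots$ with the following property. For each $j$ and each simple floor $f$ over $M_j$, the group $M_j\cup f$ embeds over $M_j$ as a closed subgroup of $M=\bigcup M_j$.

Then $M\in\calk$ is torsion-free and CSA. Merging floors give Assertion 1 of Theorem \ref{main}, and pants floors give Assertion 2. Both are first-order, and the second implies simplicity. A \emph{model} will be a group elementarily equivalent to $M$. Models are full, and they lie in $\calk$ by Corollary \ref{closure}.

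\begin{lem}\label{rich}
Let $\M=M^U$ with $U$ countably incomplete, and let $N$ be a countable non-abelian closed subgroup. Every tower over $N$ embeds over $N$ as a closed subgroup of $\M$.
\end{lem}

\begin{proof}
It suffices to treat a simple floor $f$. Being countable, $N$ lies in a group $N'=\prod M_{j(i)}$. By Corollary \ref{closure}, $N'$ is closed in $\M$ and $N$ is closed in $N'$. By Lemma \ref{diamond}, $N\cup f$ is closed in some $N'\cup f'$, where $f'$ is the limit of floors $f_i$ over $M_{j(i)}$. By Corollary \ref{closure}(3), $N'\cup f'$ is closed in $\prod(M_{j(i)}\cup f_i)$. This last group embeds as a closed subgroup of $\M$, by the choice of $M$ and Corollary \ref{closure}(1).
\end{proof}

\subsection{Types of closed subgroups}

\begin{thm}\label{qe}
If a countable non-abelian group $N$ is closed in two models, then each tuple of $N$ has the same type in both. An embedding between countable models is elementary if and only if its image is closed.
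\end{thm}

\begin{proof}
By Corollary \ref{closure}(2) we may assume that the two models $G,G'$ are countable. We claim that $G$ embeds over $N$ as a closed subgroup of a countable elementary extension of $G'$.

Embed $G'$ elementarily in some $\M$ as in Lemma \ref{rich}. By Theorem \ref{ultra}, $N$ is closed in $\M$. By Theorem \ref{criterion}, $G$ is an increasing union of tight towers $T_k$ over $N$. Let $V$ be a non-principal ultrafilter on the indices $k$. Then
\[
G<\prod T_k<G^V.
\]
The middle group is tight by Corollary \ref{closure}(4). So $G$ is closed in it, by Theorem \ref{ultra} and Corollary \ref{closure}(2). By Lemma \ref{rich} each $T_k$ embeds over $N$ as a closed subgroup of $\M$. Then $\prod T_k$ is closed in $\M^V$, and so is $G$. Passing to a countable elementary subgroup proves the claim.

Now use the argument of Robinson's test. Given a closed embedding $G_0\to G_1$ of countable models, the claim yields a chain $G_0\to G_1\to G_2\to\cdots$ of closed embeddings in which each $G_n\to G_{n+2}$ is elementary. The union is an elementary extension of both $G_0$ and $G_1$. So closed embeddings are elementary, and the claim gives the first assertion. Elementary embeddings are closed by Theorem \ref{ultra}.
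\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to prove stability. If the theory is unstable, there are countable models $N\prec G$, a tuple $b$ in $G$ and a formula $\varphi$ such that
\[
X=\{c\in N^n\mid G\models\varphi(b,c)\}
\]
is not definable in $N$ (see \cite[Chapter 8]{TZ}). By compactness there are ultrafilters $U,U'$ on $N^n$ that contain the same definable sets, with $X\in U$ and $X\notin U'$. They are not principal. The identity map defines tuples $c$ in $N^U$ and $c'$ in $N^{U'}$ with the same type over $N$, such that
\[
G^U\models\varphi(b,c)\qquad\text{and}\qquad G^{U'}\models\neg\varphi(b,c').
\]

Choose a countable $C\prec N^U$ containing $N$ and $c$. Since $N^{U'}$ is $\aleph_1$-saturated, $C$ embeds elementarily in it over $N$, with $c$ sent to $c'$. By \eqref{tensor}, the groups $G$ and $C$ generate $G\otimes_NC$ in both $G^U$ and $G^{U'}$.

By Theorem \ref{ultra} and Subsection \ref{basechange}, $G\otimes_NC$ is closed in $G\otimes_NN^U$, which is closed in $G^U$ by Theorem \ref{heirs}. In the same way it is closed in $G^{U'}$. By Theorem \ref{qe}, the tuples $(b,c)$ and $(b,c')$ have the same type, a contradiction. \qed

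\begin{rem}\label{notss}
The group $M$ is not superstable. Squaring is injective, so in a superstable group the set of squares would be generic, and finitely many translates by elements of $M$ would cover every elementary extension. But $M*\grp t$ embeds as a closed, hence root-closed, subgroup of an ultrapower, and no element $at$ with $a\in M$ is a square in it.
\end{rem}

\end{document}
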